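\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{enumitem}
\usepackage{thm-restate}
\usepackage[nameinlink,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{plain}

\Crefname{theorem}{Theorem}{Theorems}
\Crefname{lemma}{Lemma}{Lemmas}
\Crefname{conjecture}{Conjecture}{Conjectures}
\Crefname{question}{Question}{Questions}
\Crefname{section}{Section}{Sections}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\sign}{\operatorname{sign}}

\title{Zonotopal tilings without flips:\\ extension spaces of realizable oriented matroids\\ can have isolated points}
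\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a realizable rank-$10$ oriented matroid on $21$ elements whose extension space has an isolated point. Dually, an $11$-dimensional zonotope with $21$ generators has a fine tiling that admits no flip at all. The example is explicit and can be checked by hand. We also show that fine tilings without flips exist for graphical zonotopes.
\end{abstract}

\section{Introduction}

A zonotope is a Minkowski sum of segments, and a zonotopal tiling subdivides it into translates of sums of some of these segments. A tiling is \emph{fine} if all its tiles are parallelotopes. The elementary move between fine tilings is the \emph{flip}, which in the plane exchanges the two ways of filling a hexagon with three rhombi. By the Bohne--Dress Theorem~\cite{RZ94}, the tilings of a zonotope are the single-element extensions of a realizable oriented matroid. In other words, they are the ways of adding one pseudohyperplane to a real hyperplane arrangement. Background can be found in the books~\cite{BLSWZ99,Zie95} and the surveys~\cite{Rei99,San06}.

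The tilings obtained by adding a straight hyperplane are called \emph{coherent}. They correspond to the faces of a fiber polytope~\cite{BS92}, so the proper ones form a sphere and the fine ones are connected by flips. The generalized Baues problem~\cite{BKS94} asks how much of this survives when all tilings are allowed. The poset of all proper tilings is the \emph{extension space} of the oriented matroid, and for a long time the expected answer was the following.

\begin{conjecture}[Extension Space Conjecture, see~\cite{SZ93,Rei99}]\label{conj:ext}
The extension space of a realizable oriented matroid of rank $r$ is homotopy equivalent to $S^{r-1}$.
\end{conjecture}

Sturmfels and Ziegler~\cite{SZ93} proved this for strongly Euclidean oriented matroids. These include the alternating ones and all those of rank at most $3$ or corank at most $2$. Santos~\cite{San01} showed that realizable oriented matroids need not be strongly Euclidean.

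Two neighboring statements fail in the strongest possible way. If realizability is dropped, then the extension space can have an isolated point, as shown by Mn\"ev and Richter-Gebert~\cite{MR93,Ric93}. If tilings of zonotopes are replaced by triangulations of point sets, then there are triangulations without any flip, as shown by Santos~\cite{San00}. For zonotopes themselves, Liu found a disconnected flip graph~\cite{Liu18} and then disproved \Cref{conj:ext}~\cite{Liu20}. His counterexample has corank $3$ and rank possibly around $10^5$, and its existence is proved probabilistically. Liu's arguments show that one part of a tiling can never be changed, but they do not exclude flips elsewhere. To the best of our knowledge, the strongest form of the problem has remained open for zonotopes:

\begin{question}\label{q:main}
Does every fine tiling of a zonotope with linearly dependent generators admit a flip? Can the extension space of a realizable oriented matroid of rank at least $2$ have an isolated point?
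\end{question}

We settle both parts. The starting point is a directed cycle in an oriented matroid program, the phenomenon discovered by Edmonds, Fukuda and Mandel~\cite{Fuk82,Man82}. Such a cycle obstructs a few flips, and we make it obstruct all of them by taking a parallel connection~\cite{HN11} of three copies. Gu and Knauer~\cite{GK26} used parallel connections to pass from a mutation-free element to an oriented matroid without simplicial topes. Their pieces are nonrealizable. Ours have to be realizable, so the obstruction must be carried by the extension alone. This is achieved by a majority vote among the three pieces, with ties broken cyclically.

\begin{restatable}{theorem}{mainIsolated}\label{thm:isolated}
For every $k\geq0$ there is a realizable oriented matroid of rank $10+k$ on $21+2k$ elements whose extension space has at least
\[
 2^{\binom{k}{\lfloor k/2\rfloor}}-k
\]
isolated points. In particular, some $11$-dimensional zonotope with $21$ generators has a fine tiling that admits no flip and refines no other proper tiling.
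\end{restatable}

The case $k=0$ is a small and explicit counterexample to \Cref{conj:ext}. An oriented matroid on $n$ elements has at most $3^{2^n}$ extensions. Hence the theorem also shows that the maximum number of components of the extension space of a realizable oriented matroid on $n$ elements is $2^{2^{\Theta(n)}}$. By the Cayley trick~\cite{HRS00}, the tiling for $k=0$ gives a triangulation without bistellar flips of a $31$-dimensional Lawrence polytope with $42$ vertices.

The \emph{graphical zonotope} of a graph is generated by the vectors $e_i-e_j$, where $ij$ ranges over the edges. These zonotopes are unimodular, and one could hope that their tilings behave better. A five-fold version of the construction shows that they do not.

\begin{restatable}{theorem}{mainGraph}\label{thm:graph}
There is a simple graph with $240$ nodes and $545$ edges whose graphical zonotope has a fine tiling without flips.
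\end{restatable}

Our zonotopes have high dimension and their generators are in special position. Liu's counterexample to \Cref{conj:ext} is $3$-dimensional and generic, and our method does not reach that case.

\begin{question}
Is there a fine tiling without flips of a zonotope with dependent generators in general position? Is there one in dimension $3$?
\end{question}

\section{Preliminaries on extensions and tilings}\label{sec:prelim}

Only realizable oriented matroids and their extensions occur below, so we work with linear forms throughout. Let $W$ be a real vector space of dimension $r$, and let $(f_e)_{e\in E}$ be a finite family of linear forms spanning $W^*$. The sign vectors $(\sign f_e(x))_{e\in E}$, $x\in W$, are the covectors of a realizable oriented matroid $\M$ of rank $r$. By a \emph{$j$-flat} we mean a $j$-dimensional intersection of hyperplanes $\ker f_e$, the empty intersection being $W$. The \emph{cocircuits} of $\M$ correspond to the rays in the $1$-flats. We represent a cocircuit by any nonzero vector on its ray.

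A \emph{localization} is a map $\sigma$ from the cocircuits to $\{-,0,+\}$ such that $\sigma(-Y)=-\sigma(Y)$ and
\begin{enumerate}[leftmargin=3em]
\item[(L)] every $2$-flat $F$ carries a linear form $\varphi$ with $\sigma(Y)=\sign\varphi(Y)$ for all cocircuits $Y$ in $F$.
\end{enumerate}
By a theorem of Las Vergnas, the localizations are in bijection with the rank-preserving single-element extensions of $\M$ \cite[Theorem~7.1.8]{BLSWZ99}. We write $\tau\leq\sigma$ if $\tau(Y)\in\{0,\sigma(Y)\}$ for every $Y$. The \emph{extension space} of $\M$ is the order complex of the poset of nonzero localizations. A localization is \emph{generic} if it has no zeros. A generic localization $\sigma$ is maximal, so it is an isolated point of the extension space exactly when every localization $\tau\leq\sigma$ with a zero vanishes identically.

Let $(g_e)_{e\in E}$ be vectors in $\R^{|E|-r}$ whose linear dependencies are the vectors $(f_e(x))_{e\in E}$, $x\in W$. They generate the \emph{dual zonotope} $\sum_e[0,g_e]$. The Bohne--Dress Theorem \cite{RZ94}, \cite[Theorem~7.32]{Zie95}, in its dual form, gives a bijection between the tilings of this zonotope and the localizations of $\M$. Finer tilings correspond to larger localizations, fine tilings to generic localizations, and the trivial tiling to $0$. All other tilings are called \emph{proper}.

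A \emph{flip} of a fine tiling is a coarser tiling with exactly two strict refinements. The localization $\tau$ of a flip vanishes on a single pair $\pm Y$. Indeed, suppose that $\tau(Y)=\tau(Y')=0$ for cocircuits in different $1$-flats. Choose $e,e'$ with $f_e(Y)\neq0=f_e(Y')$ and $f_{e'}(Y')\neq0=f_{e'}(Y)$. Replacing the zeros of $\tau$ by the signs of one of the forms $\pm f_e,\pm f_{e'}$ preserves (L), and this gives four different localizations strictly above $\tau$.

Let $\sigma$ be generic. We say that a cocircuit $Y$ is \emph{blocked in} the $2$-flat $F$ if there are linearly independent cocircuits $Y',Y''$ in $F$ and $\mu,\nu>0$ with
\[
 Y=\mu Y'+\nu Y''\qquad\text{and}\qquad \sigma(Y')=\sigma(Y'')=\sigma(Y).
\]
In this case $-Y$ is blocked in $F$ as well.

\begin{lemma}\label{lem:blocked}
If $Y$ is blocked in $F$, then every localization $\tau\leq\sigma$ with $\tau(Y)=0$ vanishes on all cocircuits in $F$. Consequently, if every cocircuit is blocked in some $2$-flat, then the tiling of $\sigma$ has no flip.
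\end{lemma}

\begin{proof}
Let $\varphi$ induce $\tau$ on $F$. The numbers $\varphi(Y')$ and $\varphi(Y'')$ do not have opposite signs, and a positive combination of them is zero. So both are zero and $\varphi=0$. In particular, $\tau$ has more than one pair of zeros and is not a flip.
\end{proof}

\section{Isolated points in extension spaces}\label{sec:isolated}

An \emph{affine arrangement} $\A$ is given by finitely many nonconstant affine forms on an affine space. Its \emph{vertices} and \emph{lines} are the intersections of its hyperplanes of dimension $0$ and $1$, and we always assume that it has a vertex. The linear parts of the forms define the oriented matroid \emph{at infinity}. Its cocircuits are the \emph{directions} of the lines of $\A$.

An \emph{orientation} of $\A$ is a generic localization $\omega$ of the oriented matroid at infinity. For distinct vertices $u,v$ on a common line, we say that $u$ \emph{precedes} $v$, and write $u\prec v$, if $\omega(v-u)=+$. A \emph{level function} is a real function $\lambda$ on the vertices that takes negative, zero and positive values and satisfies
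\begin{enumerate}[leftmargin=3em]
\item[(H1)] if $u\prec v$, then $\lambda(u)\leq\lambda(v)$;
\item[(H2)] if $\lambda(v)\geq0$, then some $u\prec v$ has $\lambda(u)\geq0$; if $\lambda(v)\leq0$, then some $u\succ v$ has $\lambda(u)\leq0$.
\end{enumerate}
These conditions force a directed cycle of vertices of level $0$, so $\omega$ is not induced by a linear form.

Fix an odd integer $m\geq3$ and affine arrangements $\A_0,\A_1,\ldots,\A_m$ with orientations $\omega_i$, in spaces of dimensions $d_i$. Suppose that $\A_1,\ldots,\A_m$ have level functions $\lambda_1,\ldots,\lambda_m$. The factor $\A_0$ needs none, and may be the empty arrangement in $\R^0$. Take the product arrangement, homogenize all its forms with one new coordinate $t$, and let $\M$ be the resulting oriented matroid. It is the parallel connection of the homogenized factors along the element $t$, with $t$ deleted.

For $i\geq1$ the arrangement $\A_i$ has several vertices, so its hyperplanes have no common point and its homogenized forms have $t$ in their span. Thus $\M$ has rank $1+\sum_i d_i$. A flat of $\M$ that is not contained in $\{t=0\}$ is the homogenization of a product of affine intersections. A flat contained in $\{t=0\}$ is a product of flats at infinity of the factors. Conversely, every such product of dimension at most $2$ is a flat of $\M$. Indeed, it is zero in one of the factors $1,\ldots,m$, and the forms of that factor force $t=0$.

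Hence the cocircuits of $\M$ are the vectors $\pm(v,1)$, where $v=(v_0,\ldots,v_m)$ is a tuple of vertices, and the vectors $(\delta,0)$, where $\delta$ is a direction of one factor. We write $v$ for $(v,1)$ and $\delta$ for $(\delta,0)$. There are three kinds of $2$-flats:
\begin{enumerate}[label=(\roman*),leftmargin=3em]
\item the homogenization of a line of the product, that is, of a line in one factor times a vertex in each other factor;
\item a $2$-flat at infinity of one factor;
\item the span of two directions from different factors, which contains no further $1$-flat.
\end{enumerate}

We now define the extension. Order the signs by $-<+$. Fix a \emph{tie rule} $\rho(v_0;y_1,\ldots,y_m)\in\{-,+\}$, defined for vertices $v_0$ of $\A_0$ and real numbers $y_i$, that is nondecreasing in each $y_i$ and along the relation $\prec$ in $v_0$. For a vertex $v$ of the product, put $s_i=\sign\lambda_i(v_i)\in\{-1,0,1\}$ and $S=s_1+\cdots+s_m$. The indices $1,\ldots,m$ are read cyclically. Set
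\begin{equation}\label{eq:sigma}
 \sigma(v)=
 \begin{cases}
  \sign S & \text{if } S\neq0,\\
  \sign s_{j+1} & \text{if $S=0$ and $j$ is the only index with $s_j=0$},\\
  \rho\bigl(v_0;\lambda_1(v_1),\ldots,\lambda_m(v_m)\bigr) & \text{otherwise}.
 \end{cases}
\end{equation}
Finally, let $\sigma(-v)=-\sigma(v)$, and let $\sigma(\delta)=\omega_i(\delta)$ for every direction $\delta$ of $\A_i$. Both theorems rest on the next lemma.

\begin{lemma}\label{lem:glue}
The map $\sigma$ is a generic localization of $\M$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=3em]
\item Every vertex is blocked in the $2$-flat of a line whose direction belongs to one of $\A_1,\ldots,\A_m$.
\item If $\sigma$ takes both signs on the vertices of a line of the product, then the directions of this line are blocked in its $2$-flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (L) holds in $2$-flats of kind (ii) because each $\omega_i$ is a localization, and it is automatic for kind (iii). For kind (i) it suffices to show that $\sigma$ is nondecreasing on the vertices of a line traversed in its positive direction, since then $\sigma$ is induced by an increasing affine function on that line. By (H1), no $s_i$ decreases along the line. If $S$ increases from one vertex to the next, then $\sigma$ cannot pass from $+$ to $-$, since that would require $S\geq0$ before and $S\leq0$ after the step. If $S$ stays the same, then all $s_i$ stay the same. The same case of~\eqref{eq:sigma} then applies to both vertices, and $\sigma$ does not decrease because $\rho$ is monotone.

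For (a), let $\sigma(v)=+$. We find an index $j\geq1$ and a vertex $u_j\prec v_j$ such that the tuple $u$ obtained from $v$ by replacing $v_j$ with $u_j$ also has $\sigma(u)=+$. Then $v$ is a positive combination of $u$ and a positive direction of $\A_j$, so it is blocked.

Suppose first that $s_j=0$ for some $j$. By (H2) and (H1) there is $u_j\prec v_j$ of level $0$. All levels of $u$ and $v$ agree and $u_0=v_0$, so $\sigma(u)=\sigma(v)$. Now suppose that no $s_j$ is zero. As $m$ is odd and $\sigma(v)=+$, we have $S\geq1$. More than half of the $s_i$ are then positive, so $s_j=s_{j+1}=1$ for some $j$. By (H2) choose $u_j\prec v_j$ with $\lambda_j(u_j)\geq0$. The sum belonging to $u$ is at least $S-1\geq0$. If it is positive, then $\sigma(u)=+$. If it is zero, then $j$ is the only index of level $0$, and $\sigma(u)=\sign s_{j+1}=+$.

If $\sigma(v)=-$, the same argument with the second half of (H2) gives $u_j\succ v_j$ with $\sigma(u)=-$. Then $v$ is a positive combination of $u$ and a negative direction.

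For (b), take vertices $u,v$ on the line with $\sigma(u)=-$ and $\sigma(v)=+$. By monotonicity, $v-u$ is the positive direction of the line. It is the sum of the cocircuits $(v,1)$ and $-(u,1)$, and both have sign $+$.
\end{proof}

It remains to find a suitable factor. The following one is a triangular bipyramid with one additional plane, in which the three equatorial edges are oriented cyclically.

\begin{lemma}\label{lem:seven}
There is an oriented arrangement of seven planes in $\R^3$ with a level function $\lambda$ such that:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=3em]
\item on every line, $\sign\lambda$ is nonconstant;
\item every line has two vertices with $\lambda\leq0$ or two vertices with $\lambda\geq0$;
\item one line has two vertices of level $0$ and a vertex of negative level, and another line has two vertices of level $0$ and a vertex of positive level;
\item any two vertices of level $0$ lie on a common line, and every other vertex lies on a line with a vertex of level $0$.
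\end{enumerate}
\end{lemma}

\begin{proof}
Use coordinates $(x,y,z)$ and think of $z$ as the height. Let
\[
 h_1=y-x-1,\qquad h_2=x/2,\qquad h_3=x+y-3,
\]
and take the six planes $A_i^\pm=\{z=\pm h_i\}$ together with the plane $C=\{y=0\}$. None of them is horizontal. Their traces in the plane $z=0$ are the three lines $\ell_i=A_i^+\cap A_i^-$ and the $x$-axis. No two of these four traces are parallel, so $\ell_1,\ell_2,\ell_3$ are the only horizontal lines of the arrangement. The vertices of height $0$ are the three \emph{corners} $(0,1,0)$, $(1,2,0)$, $(0,3,0)$, where two of the $\ell_i$ meet, and the three points $p_i=\ell_i\cap C$.

Orient all nonhorizontal lines upwards, and orient the horizontal ones as follows:
\[
\begin{array}{ll}
 \ell_1:& p_1=(-1,0,0)\prec(0,1,0)\prec(1,2,0),\\[2pt]
 \ell_3:& p_3=(3,0,0)\prec(1,2,0)\prec(0,3,0),\\[2pt]
 \ell_2:& (0,3,0)\prec(0,1,0)\prec(0,0,0)=p_2.
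\end{array}
\]
The $2$-flats at infinity are the direction spaces of the seven planes. Each contains at most one pair of horizontal directions, so a small perturbation of the form $z$ induces the chosen signs on it. Thus we have an orientation.

Let $\lambda=\sign z$ on vertices of nonzero height, $\lambda=0$ on the corners, $\lambda(p_1)=\lambda(p_3)=-1$, and $\lambda(p_2)=1$. A nonhorizontal line has at most one vertex of height $0$, so (H1) holds on it. On the lines $\ell_i$ it is visible in the table. The table also gives (H2) and (d) for the vertices of height $0$, and it gives (c).

A vertex $v$ of nonzero height lies on at least three planes, but never on both $A_i^+$ and $A_i^-$. Hence it lies on a line $A_i^\pm\cap A_j^\pm$ with $i\neq j$. This line passes through the corner $\ell_i\cap\ell_j$, which precedes $v$ if $v$ has positive height and is preceded by $v$ otherwise. This completes (H2) and (d).

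We check (a) and (b) for the three types of lines. For the $\ell_i$ see the table. A line $A_i^\pm\cap A_j^\pm$ with $i\neq j$ contains a corner. It is not horizontal, so it is not parallel to both $A_l^+$ and $A_l^-$, where $l$ is the third index. It therefore meets one of these planes in a second vertex, which has nonzero height. Finally, the line $C\cap A_i^+$ contains $p_i$ and the following vertices:
\[
\begin{array}{lll}
 C\cap A_1^+:& (-\tfrac23,0,-\tfrac13)\in A_2^+, & (-2,0,1)\in A_2^-,\\[2pt]
 C\cap A_2^+:& (-\tfrac23,0,-\tfrac13)\in A_1^+, & (6,0,3)\in A_3^+,\\[2pt]
 C\cap A_3^+:& (2,0,-1)\in A_2^-, & (6,0,3)\in A_2^+.
\end{array}
\]
So it has at least three vertices, and both signs occur among their levels. The reflection $z\mapsto-z$ preserves the arrangement and shows the same for $C\cap A_i^-$.
\end{proof}

\mainIsolated*

\begin{proof}
Let $m=3$, and let $\A_1,\A_2,\A_3$ be copies of the arrangement of \Cref{lem:seven}. Let $\A_0$ consist of the $2k$ hyperplanes $x_j=0$ and $x_j=1$ in $\R^k$, oriented by the sum of the coordinates. Then $\M$ has rank $10+k$ and $21+2k$ elements. As tie rule take any monotone function $\rho\colon\{0,1\}^k\to\{-,+\}$ of the vertex $v_0$ that depends on each of its $k$ variables. We show that the localization $\sigma$ of \Cref{lem:glue} is isolated. Let $\tau\leq\sigma$ be a localization with a zero.

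\emph{Step 1: $\tau$ vanishes on a direction of $\A_1$, $\A_2$ or $\A_3$.} If $\tau$ vanishes on a vertex, this follows from \Cref{lem:glue}(a) and \Cref{lem:blocked}. Suppose that it vanishes on a direction of $\A_0$. Choose a line of $\A_0$ with this direction on which $\rho$ is nonconstant, and choose corners in the other three factors. On the resulting line of the product, $\sigma$ equals $\rho$ and takes both signs. By \Cref{lem:glue}(b) and \Cref{lem:blocked}, $\tau$ vanishes on its vertices, and we are in the previous case.

\emph{Step 2: $\tau$ vanishes on all directions of $\A_1,\A_2,\A_3$.} Call a line of one of these factors \emph{lower} if it has vertices with $\lambda<0$ and with $\lambda\geq0$. Call it \emph{upper} if it has vertices with $\lambda\leq0$ and with $\lambda>0$. By \Cref{lem:seven}(a), every line is lower or upper.

Suppose that $\tau$ vanishes on the directions of a lower line $\ell$ of $\A_i$. Choose any $v_0$, any $v_{i+1}$ with $s_{i+1}=1$, and any $v_{i+2}$ with $s_{i+2}\in\{-1,0\}$. The values of~\eqref{eq:sigma} are then
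\[
\begin{array}{c|ccc}
 & s_i=-1 & s_i=0 & s_i=1\\ \hline
 s_{i+2}=-1 & - & + & +\\
 s_{i+2}=0 & - & + & +
\end{array}
\]
So $\sigma$ takes both signs as $v_i$ runs through $\ell$. By \Cref{lem:glue}(b) and \Cref{lem:blocked}, $\tau$ vanishes on all these vertices of the product. Now fix $v_0$, $v_i$ and $v_{i+1}$, and let $v_{i+2}$ vary. By (L), two zeros on a line force zeros on its directions. Hence
\begin{equation}\label{eq:lower}
 \text{$\tau$ vanishes on the directions of all lines of $\A_{i+2}$ having two vertices with $\lambda\leq0$.}
\end{equation}
The first two cases of~\eqref{eq:sigma} change sign when all $s_j$ do. So if $\ell$ is upper instead, the same argument with $s_{i+1}=-1$ and $s_{i+2}\in\{0,1\}$ shows that
\begin{equation}\label{eq:upper}
 \text{$\tau$ vanishes on the directions of all lines of $\A_{i+2}$ having two vertices with $\lambda\geq0$.}
\end{equation}
By Step 1, one of~\eqref{eq:lower} and~\eqref{eq:upper} holds for some $i$. Either of them applies to the two lines of $\A_{i+2}$ given by \Cref{lem:seven}(c), of which one is lower and the other is upper. Repeating the argument, we obtain both~\eqref{eq:lower} and~\eqref{eq:upper} in all three factors. By \Cref{lem:seven}(b), this covers every line.

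\emph{Step 3: $\tau=0$.} By Step 2 and (L), $\tau$ is constant on the vertices of every line whose direction belongs to $\A_1$, $\A_2$ or $\A_3$. By \Cref{lem:seven}(d), the value $\tau(v)$ therefore depends only on $v_0$. In Step 2 we found a zero of $\tau$ for every $v_0$, so $\tau$ vanishes on all vertices. Each line of $\A_0$ has two vertices, so $\tau$ also vanishes on the directions of $\A_0$. Thus $\sigma$ is isolated.

Different tie rules give different localizations. Consider the functions $\rho$ that are $-$ on vectors with fewer than $\lfloor k/2\rfloor$ ones, $+$ on vectors with more than $\lfloor k/2\rfloor$ ones, and arbitrary on the remaining vectors. There are $2^{\binom{k}{\lfloor k/2\rfloor}}$ of them, and all are monotone. If such a function does not depend on $x_j$, then on the middle layer it must be $-$ where $x_j=1$ and $+$ where $x_j=0$. So at most $k$ of the functions are excluded, which proves the bound.

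For $k=0$ the dual zonotope has $21$ generators and dimension $21-10=11$. The tiling of $\sigma$ refines no other proper tiling because $\sigma$ is isolated. It has no flip because $0$, the only localization strictly below $\sigma$, vanishes on more than one pair of cocircuits.
\end{proof}

\section{Graphical zonotopes with tilings without flips}\label{sec:graph}

In the arrangements that come from graphs, a line has at most two vertices. A line joining two vertices of level $0$ therefore meets no other level, and its directions have to be blocked at infinity. For this we use a digraph in which every arc is the long arc of a transitive triangle, although no triangle is directed. Such locally acyclic orientations without reversible edges are also the key to Santos' triangulation without flips~\cite{San00}.

Let $T$ be the digraph on $\Z/15\Z$ with the arcs $\alpha\to\alpha+c$ for $c\in\{1,2,4,8\}$. No sum of two or three numbers from $\{1,2,4,8\}$ is divisible by $15$, so $T$ has no directed cycle of length at most $3$. Moreover, each of these numbers is twice another one modulo $15$. Hence
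\begin{equation}\label{eq:bypass}
 \text{for every arc $\alpha\to\beta$ of $T$ there is $\gamma$ with $\alpha\to\gamma\to\beta$.}
\end{equation}
Distinct $\alpha,\beta$ are nonadjacent in $T$ exactly when $\beta-\alpha\in\{3,5,6,9,10,12\}$, so there are $45$ nonadjacent pairs.

Let $G$ be a $2$-connected graph with two terminals $a,b$ and a reference orientation of its edges. Its \emph{flow arrangement} consists of the hyperplanes $x_e=0$ in the affine space of real unit flows from $a$ to $b$. We identify paths and oriented cycles with their signed incidence vectors. The vertices of the flow arrangement are the $a$--$b$ paths, and its directions are the oriented cycles. Two $a$--$b$ paths lie on a common line if their union contains exactly one cycle.

\begin{lemma}\label{lem:network}
There is a simple graph $G$ with $49$ nodes, $109$ edges and nonadjacent terminals whose flow arrangement has an orientation $\omega$ and a level function $\lambda$ with the following property. Every direction is blocked for $\omega$ in a $2$-flat at infinity, or is the direction of a line on which $\lambda$ is nonconstant.
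\end{lemma}

\begin{proof}
Take the terminals $a,b$ and one node $n_{\alpha\beta}=n_{\beta\alpha}$ for each nonadjacent pair of $T$. For every $\alpha$ add a path $P_\alpha$, with seven new edges, through
\[
 a,\ n_{\alpha,\alpha+3},\ n_{\alpha,\alpha+5},\ n_{\alpha,\alpha+6},\ n_{\alpha,\alpha+9},\ n_{\alpha,\alpha+10},\ n_{\alpha,\alpha+12},\ b.
\]
This gives a simple graph $G_0$ with $47$ nodes and $105$ edges. The paths $P_\alpha$ are edge-disjoint, and two of them are internally disjoint exactly when their indices are adjacent in $T$. Obtain $G$ from $G_0$ by adding two $a$--$b$ paths $Q^+$ and $Q^-$ of length $2$ with new middle nodes. Every edge of $G$ lies on a cycle through both terminals, so $G$ is $2$-connected.

Choose a linear form $w$ on the edge space of $G_0$ that vanishes on every $P_\alpha$, but on no cycle or $a$--$b$ path outside the span of the $P_\alpha$. A cycle or path in this span is a signed sum of whole paths $P_\alpha$. Looking at its degree at $a$ shows that the only $a$--$b$ paths in the span are the $P_\alpha$, and that the only cycles are the $P_\beta-P_\alpha$ with $\alpha,\beta$ adjacent in $T$. Extend $w$ to $G$ so that $w(Q^\pm)=\pm\varepsilon$, where $\varepsilon>0$ is smaller than all nonzero values $|w(P)|$ on $a$--$b$ paths $P$ of $G_0$. This creates no further paths or cycles with $w=0$.

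For an oriented cycle $C$ put $\omega(C)=\sign w(C)$ if $w(C)\neq0$. For each arc $\alpha\to\beta$ of $T$ put $\omega(P_\beta-P_\alpha)=+$ and $\omega(P_\alpha-P_\beta)=-$. To verify (L), let $F$ be a $2$-flat at infinity. If $w$ is not identically zero on $F$, then it vanishes on at most one pair of cycles in $F$, and a small perturbation of $w$ induces $\omega$. Otherwise every cycle in $F$ has the form $P_\beta-P_\alpha$. Since the $P_\alpha$ are linearly independent, $F$ then contains either two pairs of cycles, or three pairs that come from a triangle of $T$. With two pairs any choice of signs satisfies (L). With three pairs (L) holds because the triangle is transitive.

Let $\lambda(P)=w(P)$. Positive directions have $w\geq0$, which gives (H1). For (H2), note that $P_{\alpha-1}\prec P_\alpha\prec P_{\alpha+1}$ and $Q^-\prec P_0\prec Q^+$. Any other $a$--$b$ path $P$ lies in $G_0$ and has $w(P)\neq0$. It is internally disjoint from $Q^+$ and $Q^-$, so by the choice of $\varepsilon$ we have $Q^+\prec P$ if $w(P)>0$, and $P\prec Q^-$ if $w(P)<0$.

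Finally, consider a cycle $C$ with $\omega(C)=+$. If $w(C)=0$, then $C=P_\beta-P_\alpha$ for an arc $\alpha\to\beta$. With $\gamma$ as in~\eqref{eq:bypass}, we have
\[
 C=(P_\beta-P_\gamma)+(P_\gamma-P_\alpha),
\]
and both summands are positive. The paths $P_\alpha,P_\beta,P_\gamma$ are pairwise internally disjoint, so the circulations supported on their union form a $2$-flat, in which $C$ is blocked. Now let $w(C)\neq0$. By Menger's theorem there are two disjoint, possibly trivial, paths from $\{a,b\}$ to $C$, each meeting $C$ only in its last node. Completing them with the two arcs of $C$ gives two $a$--$b$ paths on a line with direction $C$. Their levels differ by $w(C)$.
\end{proof}

\mainGraph*

\begin{proof}
Let $\Gamma$ be a ring of five copies of the graph $G$ from \Cref{lem:network}, in which the terminal $b$ of each copy is identified with the terminal $a$ of the next. It is a simple graph with $5\cdot48=240$ nodes and $5\cdot109=545$ edges.

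We apply \Cref{lem:glue} with $m=5$, with trivial $\A_0$, and with $\A_1,\ldots,\A_5$ the flow arrangements of the five copies. Equip the first three with $(\omega,\lambda)$ and the last two with $(-\omega,-\lambda)$. Conditions (H1), (H2) and the property in \Cref{lem:network} are invariant under this change of signs. Let the tie rule be $+$ if $y_1+\cdots+y_5\geq0$, and $-$ otherwise.

A circulation of $\Gamma$ is the same as five $a$--$b$ flows with a common value $t$. So $\M$ is given by the coordinate forms on the space of circulations of $\Gamma$, and its dual zonotope is the graphical zonotope of $\Gamma$. By \Cref{lem:blocked}, it suffices to show that every cocircuit is blocked for $\sigma$. For vertices this is \Cref{lem:glue}(a).

Let $\delta$ be a direction of $\A_i$. If it is blocked at infinity of $\A_i$, then it is blocked in $\M$. Otherwise it is the direction of a line with vertices $u,u'$ such that $\lambda_i(u)<\lambda_i(u')$. We choose vertices in the other four factors so that $\sigma=-$ for $v_i=u$ and $\sigma=+$ for $v_i=u'$. Then $\delta$ is blocked by \Cref{lem:glue}(b).

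If $\lambda_i(u)<0\leq\lambda_i(u')$, choose them with $(s_{i+1},\ldots,s_{i+4})=(1,-1,1,-1)$. Then $S=s_i$, and a tie is resolved as $+$. If $\lambda_i(u)\leq0<\lambda_i(u')$, choose them with $(s_{i+1},\ldots,s_{i+4})=(-1,1,-1,1)$. Again $S=s_i$, and now a tie is resolved as $-$.

In the remaining case the two levels are nonzero and have the same sign. Pick a factor $j$ with $\lambda_j=-\lambda_i$, let $v_j$ be its copy of $u'$, and take vertices of level $0$ in the three other factors. Then $S=0$ and three of the signs vanish, so the tie rule decides. The sum of the levels is negative for $v_i=u$ and zero for $v_i=u'$, as required.
\end{proof}

\end{document}
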